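\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\MM}{\mathbf M}
\newcommand{\GG}{\mathbf G}
\newcommand{\sG}{\mathsf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fO}{\mathfrak O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
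\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\red}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\topo}{top}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}

\title{A characterisation of topological representation zeta functions of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We show that a rational function over $\QQ$ is the topological representation
zeta function of a non-abelian unipotent group over a number field if and only
if it takes the value $1$ at infinity, vanishes at zero, and has only positive
rational poles. Groups of class~$2$ over $\QQ$ already produce all such
functions. The vanishing at zero comes from a $p$-adic theorem which holds for
every finitely generated nilpotent pro-$p$ group with infinite derived subgroup.
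We also express the coefficient of $s^{-1}$ at infinity in terms of Euler
characteristics. As an application, we answer the five questions posed by
Rossmann when he introduced these zeta functions.
\end{abstract}

\section{Introduction}

\paragraph{Counting representations up to twisting.}
Let $G$ be a finitely generated nilpotent pro-$p$ group. Tensoring with
continuous $1$-dimensional representations partitions the continuous irreducible
complex representations of $G$ into \textbf{twist-isoclasses}. The number
$\tilde r_n(G)$ of classes of dimension $n$ is finite and grows polynomially
\cite[Lem.~2.1]{Ros16}, and the representation zeta function
\[
\zeta_G(s)=\sum_{m=0}^\infty \tilde r_{p^m}(G)\,p^{-ms}
\]
is a rational function in $p^{-s}$ \cite{HMR18,SZ}. A unipotent algebraic group
$\GG$ over a number field gives rise to such a pro-$p$ group at almost every
place. Voll \cite{Vol10} and Stasinski and Voll \cite{SV14} described how the
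resulting zeta functions depend on the place.

\paragraph{Previous work on topological representation zeta functions.}
Following Denef and Loeser \cite{DL92}, Rossmann \cite{Ros16} attached to $\GG$
a single rational function $\zeta_{\GG,\topo}(s)\in\QQ(s)$, which may be thought
of as the limit of the local zeta functions as ``$p\to1$''. It equals $1$ if
$\GG$ is abelian and $s/(s-1)$ if $\GG$ is the Heisenberg group. His principal
structural results are that $\zeta_{\GG,\topo}(\infty)=1$, so that the degree is
zero, and that the poles are rational and at most $\dim([\GG,\GG])$
\cite[Prop.~4.5, Cor.~4.7, Prop.~4.8]{Ros16}.

On the strength of extensive computations, he asked five questions
\cite[Questions 7.1--7.5]{Ros16} about a non-abelian group $\GG$. Write
$\omega(\GG)=\lim_{s\to\infty}s(\zeta_{\GG,\topo}(s)-1)$, and let
$\GG[\varepsilon]$ be obtained by tensoring the Lie algebra of $\GG$ with the
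dual numbers.
\begin{compactenum}[(Q1)]
\item Is the degree of $\zeta_{\GG,\topo}(s)-1$ equal to $-1$?
\item Is $\omega(\GG)>0$?
\item Is $\omega(\GG[\varepsilon])=\frac32\omega(\GG)$?
\item Is $\zeta_{\GG,\topo}(0)=0$?
\item Do the fixed points $s_0$ of $\zeta_{\GG,\topo}$ satisfy
$0\le\Real(s_0)\le\dim(\GG)-1$?
\end{compactenum}
Many further local and topological representation zeta functions have since been
computed, see e.g.\ \cite{Dung,Ros18,Zor}, and the local version of (Q4) is
raised in \cite{Ros18}. As far as we know, none of the five questions had been
settled. For recent progress on Rossmann's conjectures about
\textit{subalgebra} zeta functions at zero, see \cite{Reu26,PR26}.

\paragraph{Which functions occur?}
Our main result determines the set of all topological representation zeta
functions of unipotent groups.

\begin{thm}\label{thm:main}
The following are equivalent for $f\in\QQ(s)$.
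\begin{compactenum}[(i)]
\item $f=\zeta_{\GG,\topo}$ for a non-abelian unipotent group $\GG$ over a
number field.
\item $f=\zeta_{\GG,\topo}$ for a unipotent group $\GG$ of class $2$ over $\QQ$.
\item $f(\infty)=1$, $f(0)=0$, and all poles of $f$ are positive rational
numbers.
\end{compactenum}
\end{thm}

Thus there are two constraints beyond those in \cite{Ros16}, namely vanishing at
zero and positivity of the poles, and there are no others that are independent
of the group. Both are consequences of the following result, in which no prime
is excluded and torsion is allowed.

\begin{thm}\label{thm:padic}
Let $G$ be a finitely generated nilpotent pro-$p$ group whose derived subgroup
is infinite. Then the series $\sum_{m\ge0}\tilde r_{p^m}(G)$ converges to $0$ in
$\ZZ_p$. The meromorphic continuation of $\zeta_G(s)$ vanishes at $s=0$ and is
regular at all negative rational numbers.
\end{thm}

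We also identify $\omega(\GG)$. Let $\fg$ be the Lie algebra of $\GG$ and
$\fg'=[\fg,\fg]$. A linear form $y$ on $\fg'$ defines an alternating form
$y([\,\cdot\,,\cdot\,])$ on $\fg$. Let $X_r$ be the locally closed subvariety of
the projective space of non-zero forms $y$ on which this alternating form has
rank $2r$. We write $\chi(V)$ for the Euler characteristic of $V(\CC)$.

\begin{thm}\label{thm:omega}
$\omega(\GG)=\sum_{r\ge1}\chi(X_r)/r$ for every non-abelian unipotent group
$\GG$ over a number field.
\end{thm}

It follows that (Q3) and (Q4) have positive answers, while (Q1), (Q2), and (Q5)
have negative ones.

\paragraph{Methods and outline.}
In \S\ref{s:background}, we recall the formulae that we need and show that
orders of vanishing can only increase in the limit ``$p\to1$''. For poles, this
principle is due to Denef and Loeser \cite[Thm~2.2]{DL92}.
Theorem~\ref{thm:padic} is proved in \S\ref{s:zero}. The idea of evaluating a
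representation zeta function by summing its series $p$-adically is taken from
Gonz\'alez-S\'anchez, Jaikin-Zapirain, and Klopsch \cite{GJK14}, who showed that
the ordinary representation zeta function of an infinite FAb compact $p$-adic
Lie group vanishes at $-2$ for odd $p$. In our setting, the required congruences
come from the Galois action on twist-isoclasses and from an affine action on
conjugacy classes. Theorem~\ref{thm:omega} is proved in \S\ref{s:infinity}.

In \S\ref{s:realise}, we construct a group for each function in
Theorem~\ref{thm:main}(iii). Encoding varieties in groups of class $2$ goes back
to du~Sautoy \cite{dS01}, and Snocken \cite[Thm~4.22]{Sno} used groups of class
$2$ to realise prescribed abscissae of convergence. Our construction rests on
the fact that varieties whose Euler characteristics have size $M$ can be encoded
using only $O(\log M)$ rows of a matrix of linear forms. Explicit examples and
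the answers to (Q1)--(Q5) are given in \S\ref{s:examples}.

\section{Local and topological zeta functions}\label{s:background}

We fix notation, recall the definition of $\zeta_{\GG,\topo}(s)$, and compare
its zeros and poles with those of the local zeta functions.

\subsection{The orbit method}

Let $\NN=\{1,2,\dotsc\}$ and $x_+=\max(x,0)$. Let $k$ be a number field. A
statement holds for \textbf{almost all $K$} if it holds for all finite
extensions $K$ of $k_v$, for all but finitely many non-Archimedean places $v$ of
$k$. We write $\fO$, $\pi$, and $\FF_q$ for the valuation ring, a uniformiser,
and the residue field of $K$. Points of $k$-varieties over $\fO$ and its
quotients refer to fixed integral models. A vector is \textbf{primitive} if it
is non-zero modulo $\pi$.

Let $\GG$ be a non-abelian unipotent $k$-group with Lie algebra $\fg$, and let
$\sG$ be an integral form of $\GG$. For almost all $K$, the group $\sG(\fO)$ is
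a finitely generated, torsion-free, non-abelian, nilpotent pro-$p$ group. Put
$n=\dim(\fg')$ and choose a basis $(x_i)$ of $\fg$ whose last $n$ members span
$\fg'$. We identify linear forms on $\fg'$ with vectors $y=(y_1,\dotsc,y_n)$.
Let $\cR(y)$ be the alternating matrix with entries $y([x_i,x_j])$, and let
$\cS(y)$ consist of its last $n$ columns. We denote the generic rank of $\cR$ by
$2u$. Note that $\cR(y)\ne0$ for $y\ne0$.

For a matrix $A$ over $K/\fO$, let $\abs A$ be the cardinality of the
$\fO$-module generated by its rows. If $A_0$ is a matrix over $\fO$ with
non-zero elementary divisors $\pi^{e_1},\pi^{e_2},\dotsc$, then
\begin{equation}\label{eq:size}
\abs{\pi^{-N}A_0}=q^{\sum_i(N-e_i)_+}.
\end{equation}

\begin{thm}[{\cite[\S2.2]{SV14}; cf.\ \cite[\S3.4]{Vol10}}]\label{thm:SV}
For almost all $K$, the twist-isoclasses of $\sG(\fO)$ correspond bijectively to
the orbits of the coadjoint action of $\sG(\fO)$ on $(K/\fO)^n$, the dual of the
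derived Lie lattice. The class of $y$ has dimension $\abs{\cR(y)}^{1/2}$, and
\begin{equation}\label{eq:SV}
\zeta_{\sG(\fO)}(s)=\sum_{y\in(K/\fO)^n}\abs{\cR(y)}^{-s/2}\,\abs{\cS(y)}^{-1}.
\end{equation}
\end{thm}

\subsection{Zeros and poles in the limit ``$q\to1$''}

Let $\MM$ be the ring of rational functions of the form
\begin{equation}\label{eq:M}
W=F\cdot\prod_{j=1}^e(1-X^{a_j}Y^{b_j})^{-1},
\end{equation}
where $(a_j,b_j)\in\ZZ^2\setminus\{0\}$ and $F\in\QQ[X^{\pm1},Y^{\pm1}]$
vanishes to order at least $e$ at $(1,1)$. We may take $b_j\ge0$. The condition
on $F$ says that $W(X,X^{-s})$ is a power series in $X-1$, so this is the ring
of \cite[Def.~3.1]{Ros16}. The constant term of that series is
\[
\red W=F_e(1,-s)\prod_{j=1}^e(b_js-a_j)^{-1},
\]
where $F_e(X-1,Y-1)$ is the part of degree $e$ of the Taylor series of $F$ at
$(1,1)$. By \cite[\S3]{Ros16}, there are $k$-varieties $V_i$ and $W_i\in\MM$
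such that
\begin{equation}\label{eq:denef}
\zeta_{\sG(\fO)}(s)=\sum_i\#V_i(\FF_q)\,W_i(q,q^{-s})
\end{equation}
for almost all $K$, and
\[
\zeta_{\GG,\topo}(s):=\sum_i\chi(V_i)\red{W_i}
\]
is the same for every formula of this shape. In particular, its poles are
rational.

The next lemma is a version of the argument of \cite{DL92}; cf.\
\cite[Thm~5.12]{Ros15}. We write $q_v$ for the size of the residue field at $v$.

\begin{lemma}\label{lem:rigid}
Given finitely many $k$-varieties $V_i$, the following holds for almost all $v$.
If $b\in\NN$, if $c_i\in\QQ(T)$ are regular at $1$, and if
$\sum_i\#V_i(\FF_{q_v^{bd}})\,c_i(q_v^d)=0$ for all large $d$, then
$\sum_i\chi(V_i)\,c_i(1)=0$.
\end{lemma}

\begin{proof}
By Grothendieck's trace formula and the comparison theorems for $\ell$-adic
cohomology, for almost all $v$ there are non-zero $\alpha_j$ and integers
$m_{ij}$ with $\#V_i(\FF_{q_v^d})=\sum_jm_{ij}\alpha_j^d$ and
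$\sum_jm_{ij}=\chi(V_i)$. After clearing denominators, we may assume that the
$c_i$ are polynomials. Then $\sum_{i,j}m_{ij}\alpha_j^{bd}c_i(q_v^d)$ is a
linear combination of functions $d\mapsto\lambda^d$ with $\lambda\neq0$. Since
it vanishes for large $d$, it vanishes for $d=0$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $s_0\in\QQ$ and $m_0\in\ZZ$. If $\zeta_{\sG(\fO)}(s)$ has order at least
$m_0$ at $s_0$ for almost all $K$, then so does $\zeta_{\GG,\topo}(s)$.
\end{prop}

\begin{proof}
Write $s_0=a/b$ with $b\in\NN$. For $W$ as in \eqref{eq:M}, put
\[
\tilde W(T,U)=W\bigl(T^b,\;T^{-a}(1+(T-1)U)\bigr).
\]
Under this substitution, $F$ becomes divisible by $(T-1)^e$ in
$\QQ[T^{\pm1},U]$. The $j$th factor of the denominator becomes $(T-1)g_j(T,U)$
with $g_j(1,U)=ab_j-ba_j-b_jU$. If $ab_j\ne ba_j$, then $g_j(1,0)\ne0$.
Otherwise, $b_j\neq0$ and $g_j/U$ is a polynomial with value $-b_j$ at $(1,0)$.
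Hence $\tilde W$ is a power of $U$ times a function regular at $(1,0)$.
Comparing leading terms in $T-1$ gives $\tilde W(1,a-bs)=\red W$.

Applying this to \eqref{eq:denef}, we obtain Laurent expansions
$\tilde W_i=\sum_mc_{im}(T)U^m$ in which each $c_{im}\in\QQ(T)$ is regular at
$1$, and
\[
\zeta_{\GG,\topo}(s)=\sum_m\Bigl(\sum_i\chi(V_i)\,c_{im}(1)\Bigr)(a-bs)^m .
\]
Fix a place $v$ outside all exceptional sets. Let $K/k_v$ be unramified of
degree $bd$, where $d$ is large, and set $T=q_v^d$, so that $q=T^b$. Then
$U=(T^aq^{-s}-1)/(T-1)$ is a local coordinate at $s_0$, and the coefficient of
$U^m$ in $\zeta_{\sG(\fO)}(s)$ is $\sum_i\#V_i(\FF_q)\,c_{im}(q_v^d)$. This
vanishes for $m<m_0$, and Lemma~\ref{lem:rigid} completes the proof.
\end{proof}

\section{Behaviour at zero}\label{s:zero}

In this section, we prove Theorem~\ref{thm:padic} and deduce the implication
(i)$\Rightarrow$(iii) of Theorem~\ref{thm:main}.

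\subsection{Two congruences}

Let $G$ be a finitely generated nilpotent pro-$p$ group of class at most $c$,
with derived subgroup $G'$. For a continuous irreducible representation
$\varrho$, the scalar matrices in $\varrho(G')$ form a cyclic group of order
$p^\ell$, say. We call $\ell$ the \textbf{level} of $\varrho$. Twisting does not
change $\varrho|_{G'}$, so the level depends only on the twist-isoclass. The
group $\ZZ_p^\times=\mathrm{Gal}(\QQ(\mu_{p^\infty})/\QQ)$ acts on irreducible
characters. This induces an action on twist-isoclasses which preserves
dimensions and levels.

\begin{lemma}\label{lem:level}
For each $j$, there are only finitely many twist-isoclasses of level at most
$j$. The Galois orbit of a class of level $\ell\ge1$ has size divisible by
$p^{\ell-1}$.
\end{lemma}

\begin{proof}
Let $\varrho$ have level at most $j$, put $P=\varrho(G)$, and let $(Z_i)$ be the
upper central series of $P$. By Schur's lemma, $Z_1$ consists of the scalar
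matrices in $P$. The commutator map embeds $Z_2/Z_1$ into $\Hom(P,Z_1\cap P')$,
and it embeds $Z_{i+1}/Z_i$ into $\Hom(P,Z_i/Z_{i-1})$ for $i\ge2$. By
induction, all these groups have exponent dividing $p^j$. Hence $P/Z_1$ has
exponent dividing $p^{j(c-1)}$. As $G$ is finitely generated and nilpotent,
$\abs{P:Z_1}$ is therefore bounded in terms of $G$ and $j$. The same is then
true of $\dim(\varrho)\le\abs{P:Z_1}^{1/2}$. Since each $\tilde r_n(G)$ is
finite, the first claim follows.

Let $\varrho$ have level $\ell$. The subgroup
$\{g\in G':\varrho(g)\text{ is scalar}\}$ is unchanged by twisting and by Galois
conjugation. It acts via a linear character $\lambda$ of order $p^\ell$, and
$\lambda$ is unchanged by twisting. If $\sigma\in\ZZ_p^\times$ fixes the class
of $\varrho$, then $\lambda^\sigma=\lambda$, so that
$\sigma\equiv1\bmod p^\ell$. The size of the orbit is thus a multiple of
$\abs{\ZZ_p^\times:1+p^\ell\ZZ_p}=(p-1)p^{\ell-1}$.
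\end{proof}

\begin{lemma}\label{lem:finite}
Let $P$ be a finite $p$-group of class at most $c$. Suppose that $P'$ contains a
central element $z$ of $P$ of order $p^e$, where $e\ge(c+1)j+2c$. Then the
number of twist-isoclasses of $P$ is divisible by $p^j$.
\end{lemma}

\begin{proof}
The linear characters of $P$ act by multiplication on the space of class
functions and permute its basis of irreducible characters. The number of
twist-isoclasses is therefore the dimension of the space of invariants. A class
function is invariant if and only if it is supported on $P'$. So we have to
count the conjugacy classes of $P$ contained in $P'$.

The permutations $\alpha\colon x\mapsto x^{1+p^2}$ and $\tau\colon x\mapsto xz$
of $P'$ have $p$-power order, and $\alpha$ normalises $\langle\tau\rangle$. They
generate a $p$-group, which acts on the set of these conjugacy classes. Suppose
that the class of $x$ lies in an orbit of size $p^i$. Then it is fixed by
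$\alpha^{p^i}$ and by $\tau^{p^i}$.

Put $\sigma=(1+p^2)^{p^i}$, so that $\sigma-1$ has $p$-adic valuation $i+2$. We
have $x^g=x^\sigma$ for some $g\in P$. Taking commutators with $g$ a total of
$c$ times gives $x^{(\sigma-1)^c}=1$, whence $x^{p^{c(i+2)}}=1$. As $xz^{p^i}$
is conjugate to $x$, it has the same order, and so $z^{p^{i+c(i+2)}}=1$. Thus
$e\le(c+1)i+2c$, which forces $i\ge j$. Every orbit therefore has size divisible
by $p^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
We first find a central element of infinite order in $G'$. Let $(\gamma_i)$ be
the lower central series of $G$ and let $i\ge2$ be maximal with $\gamma_i$
infinite. Then $\gamma_i/\gamma_{i+1}$ is an infinite finitely generated
$\ZZ_p$-module, so $\gamma_i$ contains an element $x$ of infinite order.
Replacing $x$ by a power, we may assume that it centralises the finite group
$\gamma_{i+1}$. Then $[x^m,g]=[x,g]^m$ for all $g\in G$, and
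$z=x^{\abs{\gamma_{i+1}}}$ is central.

Fix $j\ge1$ and let $\mathcal F$ be the finite set of twist-isoclasses of level
at most $j$. By Lemma~\ref{lem:level}, every finite Galois-stable set
$\mathcal E\supset\mathcal F$ of twist-isoclasses satisfies
\begin{equation}\label{eq:congruence}
\abs{\mathcal E}\equiv\abs{\mathcal F}\pmod{p^j}.
\end{equation}
Choose an open normal subgroup $N$ of $G$ such that each class in $\mathcal F$
has a representative trivial on $N$, and such that the order of $z$ in $G/N$ is
at least $p^{(c+1)j+2c}$. If two representations of $G/N$ differ by a linear
character of $G$, then that character is trivial on $N$. Hence the
twist-isoclasses of $G/N$ inject into those of $G$. Their image is Galois-stable
and contains $\mathcal F$. By Lemma~\ref{lem:finite} and
\eqref{eq:congruence}, $\abs{\mathcal F}$ is divisible by $p^j$. Now apply
\eqref{eq:congruence} to the set of classes of dimension at most $p^M$. We find
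that $\sum_{m\le M}\tilde r_{p^m}(G)\equiv0\bmod p^j$ for all large $M$. This
proves the first claim.

It follows that $Z(t)=\sum_m\tilde r_{p^m}(G)t^m$ converges at every
$t\in\bar\QQ_p$ with $\abs t_p\le1$, and that its $p$-adic sum at $t=1$ is zero.
By \cite[Thm~1.1]{SZ} (cf.\ \cite{HMR18}), we may write $Z=A/B$ for coprime
$A,B\in\QQ[t]$. The identity $BZ=A$ holds on the closed $p$-adic unit disc.
Hence $B$ has no zeros there, and $A(1)=0$. If $s_0\le0$ is rational, then every
$p$-adic conjugate of the algebraic number $p^{-s_0}$ lies in this disc. So
$\zeta_G(s)=A(p^{-s})/B(p^{-s})$ is regular at $s_0$ and vanishes at $0$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii) in Theorem~\ref{thm:main}]
We have $\zeta_{\GG,\topo}(\infty)=1$ by \cite[Prop.~4.5]{Ros16} (this is
reproved in \S\ref{s:infinity}), and the poles are rational. For almost all $K$,
Theorem~\ref{thm:padic} applies to $\sG(\fO)$. By
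Proposition~\ref{prop:transfer}, $\zeta_{\GG,\topo}(s)$ vanishes at zero and has
no negative poles.
\end{proof}

\subsection{Location of poles}

For a given group, positivity of the poles can be quantified. The following
bound complements the upper bound $\dim([\GG,\GG])$ of \cite[Prop.~4.8]{Ros16}.

\begin{prop}\label{prop:lower}
Let $\GG$ have nilpotency class $c\ge2$ and let $2u$ be the generic rank of
$\cR$. Then each pole $s_0$ of $\zeta_{\GG,\topo}(s)$ satisfies
$s_0\ge\frac1{(c-1)u}$.
\end{prop}

\begin{proof}
Put $\delta=1/((c-1)u)$. Multiplication by $\fO^\times$ permutes the orbits in
Theorem~\ref{thm:SV} and preserves $\abs{\cR(y)}$. Let $y\neq0$ have annihilator
$\pi^N\fO$, and write $\abs{\cR(y)}^{1/2}=q^m$. By \eqref{eq:size}, $m\le uN$.
Suppose that $gy=\sigma y$ with $g\in\sG(\fO)$ and $\sigma\in\fO^\times$. Since
$(g-1)^{c-1}$ acts as zero on $\fg'$, we get $(\sigma-1)^{c-1}y=0$. Hence
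$\sigma-1$ has valuation at least $N/(c-1)\ge\delta m$. It follows that
$\tilde r_{q^m}(\sG(\fO))$ is divisible by $q^{\lceil\delta m\rceil-1}$ for
$m\ge1$.

The series $\sum_m\tilde r_{q^m}(\sG(\fO))t^m$ therefore converges $p$-adically
for $\abs t_p<\abs q_p^{-\delta}$. As in the proof of Theorem~\ref{thm:padic},
$\zeta_{\sG(\fO)}(s)$ is regular at each rational number less than $\delta$. Now
apply Proposition~\ref{prop:transfer}.
\end{proof}

For $c=2$, the bound is attained for every $u$: the Heisenberg group of
dimension $2u+1$ has topological zeta function $us/(us-1)$.

\begin{rem}
The proof of Proposition~\ref{prop:transfer} uses only a formula of the shape
\eqref{eq:denef} for unramified extensions. Combined with \cite{GJK14}, it shows
that the function $\zeta^{\mathrm{irr}}_{\fg,\topo}(s)$ attached to a non-zero
perfect Lie algebra in \cite[\S3.3]{Ros16} vanishes at $s=-2$.
\end{rem}

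\section{Behaviour at infinity}\label{s:infinity}

We write $\zeta_{\GG,\topo}(s)-1$ as a sum of real integrals, from which its
asymptotic behaviour can be read off.

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $h$ be a simultaneous principalisation over $k$ of the non-zero ideals of
minors of $\cR$ and of $\cS$ on $\PP^{n-1}$. Let $E_t$ ($t\in J$) be the
components of the associated simple normal crossings divisor, and let $\nu_t-1$
be the multiplicity of $E_t$ in the relative canonical divisor. For
$I\subset J$, let $E_I^\circ$ be the set of points which lie on $E_t$ precisely
for $t\in I$.

Over the local ring of $E_t$, the non-zero elementary divisors of the
alternating matrix $\cR$ come in pairs. Denote their valuations, one for each
pair, by $e_{t1}\le\dots\le e_{tu}$. Then $e_{t1}=0$, since $\cR$ vanishes
nowhere on $\PP^{n-1}$. Let $e'_{t1}\le e'_{t2}\le\dotsb$ be the valuations of
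the non-zero elementary divisors of $\cS$. The multiplicities of $E_t$ in the
ideals of minors are the partial sums of these valuations, those of $\cR$ being
taken twice each. In particular, $h(E_I^\circ)\subset X_{r_I}$, where
\[
r_I=\#\{i:e_{ti}=0\text{ for all }t\in I\}.
\]
For $m\in\RR_{\ge0}^I$, put $e_i(m)=\sum_tm_te_{ti}$,
$e_i'(m)=\sum_tm_te'_{ti}$, and $\nu\cdot m=\sum_t\nu_tm_t$.

Give each residue class in $\PP^{n-1}(\fO)$ the measure $q^{1-n}$. We use
Denef's formula \cite[Thm~3.1]{Den87} in its version for several ideals
\cite[\S2.1]{Vol10}. For almost all $K$, it says the following. If $\Phi$ is a
non-negative function of the valuations of the elementary divisors of $\cR(y)$
and $\cS(y)$, then
\begin{equation}\label{eq:change}
\int_{\PP^{n-1}(\fO)}\Phi
=q^{1-n}\sum_{I\subset J}\#E_I^\circ(\FF_q)\,(q-1)^{\abs I}
\sum_{m\in\NN^I}q^{-\nu\cdot m}\,\Phi\bigl(e(m),e'(m)\bigr).
\end{equation}
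First take for $\Phi$ the indicator function of the condition that $\cR(y)$ has
rank $2r$ modulo~$\pi$. This gives
$\#X_r(\FF_q)=\sum_{r_I=r}\#E_I^\circ(\FF_q)\prod_{t\in I}\frac{q-1}{q^{\nu_t}-1}$.
By Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:euler}
\chi(X_r)=\sum_{I:\,r_I=r}\chi(E_I^\circ)\prod_{t\in I}\nu_t^{-1}.
\end{equation}

Next, write each non-zero $y$ in \eqref{eq:SV} as $\pi^{-N}y_0$, where $N\ge1$
and $y_0$ is a primitive vector modulo $\pi^N$. A point of
$\PP^{n-1}(\fO/\pi^N)$ has $(q-1)q^{N-1}$ such representatives, and its preimage
in $\PP^{n-1}(\fO)$ has measure $q^{-N(n-1)}$. Define
\[
a(m,N)=\sum_i(N-e_i(m))_+,\qquad a'(m,N)=\sum_i(N-e'_i(m))_+ .
\]
Then \eqref{eq:size} and \eqref{eq:change} give
$\zeta_{\sG(\fO)}(s)=1+\sum_I\#E_I^\circ(\FF_q)\,W_I(q,q^{-s})$, where
\[
W_I=X^{-n}(X-1)^{\abs I+1}\sum_{(m,N)\in\NN^I\times\NN}
X^{nN-\nu\cdot m-a'(m,N)}\,Y^{a(m,N)}.
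\]
Subdivide the open orthant into relatively open rational simplicial cones on
which $a$ and $a'$ are linear. Each cone contributes at most $\abs I+1$ factors
to the denominator, one for each of its rays. On a ray with $N>0$, we have
$a\ge N>0$. On a ray with $N=0$, the exponent of $X$ is negative. Hence
$W_I\in\MM$.

Let $s>n$ be real. The function
$\varphi_s=\nu\cdot m+a'+sa-nN$ is continuous, homogeneous of degree one, and at
least $\nu\cdot m+(s-n)N$. Up to a factor tending to $1$ as $X\to1^+$, the
number $W_I(X,X^{-s})$ is a Riemann sum of mesh $\log X$ for the function
$\exp(-\varphi_s)$. Therefore
\[
\zeta_{\GG,\topo}(s)-1=\sum_{I\subset J}\chi(E_I^\circ)
\int_{\RR_{>0}^I\times\RR_{>0}}\exp(-\varphi_s(m,N))\,\mathrm dm\,\mathrm dN .
\]
Substituting $N=x/s$, we see that $s$ times the integral indexed by $I$ equals
\[
\int\exp\Bigl(\frac{nx}s-\nu\cdot m-a'\bigl(m,\tfrac xs\bigr)
-\sum_i\bigl(x-se_i(m)\bigr)_+\Bigr)\,\mathrm dm\,\mathrm dx .
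\]
For $s\ge2n$, the integrand is at most $\exp(-\nu\cdot m-x/2)$. As $s\to\infty$,
it converges pointwise to $\exp(-\nu\cdot m-r_Ix)$. By dominated convergence,
$\omega(\GG)=\sum_I\chi(E_I^\circ)\,r_I^{-1}\prod_{t\in I}\nu_t^{-1}$, and
\eqref{eq:euler} completes the proof.
\end{proof}

\begin{cor}\label{cor:dual}
Let $\GG_{(m)}$ be the unipotent $k$-group with Lie algebra
$\fg\otimes_kk[\varepsilon]/(\varepsilon^m)$. Then
$\omega(\GG_{(m)})=\bigl(1+\frac12+\dots+\frac1m\bigr)\,\omega(\GG)$.
\end{cor}

\begin{proof}
A linear form on $\fg'\otimes k[\varepsilon]/(\varepsilon^m)$ is a tuple
$(y^{(0)},\dotsc,y^{(m-1)})$, where $y^{(i)}$ is its restriction to
$\fg'\varepsilon^i$. The automorphisms $\varepsilon\mapsto\lambda\varepsilon$
give an action of $\CC^\times$ on the projective space of these forms, and this
action preserves the rank loci. The Euler characteristic of a variety with a
$\CC^\times$-action equals that of its fixed locus \cite{BB73}. Here the fixed
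locus consists of $m$ disjoint copies of $\PP^{n-1}$, the $i$th of which is
defined by $y^{(j)}=0$ for $j\ne i$. On this copy, the alternating form is the
tensor product of $\cR(y^{(i)})$ with the form
$(\varepsilon^j,\varepsilon^l)\mapsto\delta_{j+l,i}$ of rank $i+1$. By
Theorem~\ref{thm:omega}, the copy contributes $\omega(\GG)/(i+1)$.
\end{proof}

\section{Realising rational functions}\label{s:realise}

We now prove (iii)$\Rightarrow$(ii) in Theorem~\ref{thm:main}. As
(ii)$\Rightarrow$(i) is trivial, this will complete the proof. Throughout this
section, $k=\QQ$.

\subsection{Matrices that detect subvarieties}

Let $A$ be a $b\times b'$ matrix of linear forms in $y_1,\dotsc,y_n$. For
$N\ge1$ and a primitive vector $y\in(\fO/\pi^N)^n$, put
\[
\kappa_A(y)=\#\{\xi\in(\fO/\pi^N)^b:\xi A(y)=0\}.
\]
This number is multiplicative with respect to block diagonal sums of matrices.

Suppose that the entries of $A$ span the space of all linear forms. Let $\GG_A$
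be the group of class $2$ whose Lie algebra has basis $x_1,\dotsc,x_b$,
$x'_1,\dotsc,x'_{b'}$, $z_1,\dotsc,z_n$, with $[x_i,x_j']=A_{ij}(z)$ and all
other brackets of basis elements zero, apart from those given by antisymmetry.
For this group, $\cS=0$, and $\cR$ is obtained from
$\bigl[\begin{smallmatrix}0&A\\-A^\top&0\end{smallmatrix}\bigr]$ by adding zero
rows and columns. So \eqref{eq:SV} becomes
\begin{equation}\label{eq:class2}
\zeta_{\sG_A(\fO)}(s)=1+\sum_{N\ge1}\ \sum_{\substack{y\in(\fO/\pi^N)^n\\
\text{primitive}}}q^{-bNs}\,\kappa_A(y)^s .
\end{equation}

\begin{defn}
Let $Z\subset\PP^{n-1}$ be a closed subscheme. For a primitive
$y\in(\fO/\pi^N)^n$, let $\ord_Z(y)$ be the largest $j\in\{0,\dotsc,N\}$ such
that $y$ lies on $Z$ modulo $\pi^j$. A matrix $A$ of linear forms
\textbf{detects} $Z$ if, for almost all $K$, we have
$\kappa_A(y)=q^{\ord_Z(y)}$ for all $N$ and $y$.
\end{defn}

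For example, the row $(y_1,\dotsc,y_n)$ detects the empty set. In the next
lemma, it is crucial that the number of rows does not depend on $e$ or $n$.

\begin{lemma}\label{lem:detect}
Let $W\subset\PP^{r-1}$ be a closed subscheme defined by quadrics. Let $Z$ be
the image of $W\times\PP^{e-1}$ under the Segre embedding into a coordinate
subspace $\PP^{re-1}\subset\PP^{n-1}$. Then $Z$ is detected by a matrix with $r$
rows.
\end{lemma}

\begin{proof}
Arrange the $re$ coordinates of the subspace into vectors
$y^{(1)},\dotsc,y^{(e)}$ of length $r$. Write the defining quadrics as
$Q(\xi,\xi)$ for bilinear forms $Q$. Let $\xi A(y)=0$ be the system
\[
\xi_iy^{(t)}_j-\xi_jy^{(t)}_i=0,\qquad Q(\xi,y^{(t)})=0,\qquad \xi_iy'=0,
\]
where $i,j,t,Q$ take all possible values and $y'$ runs over the remaining
coordinates.

Let $y$ and $\xi$ be primitive vectors over $\fO/\pi^j$. The first and third
sets of equations say that all $y'$ vanish and that $y^{(t)}=w_t\xi$ for a
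vector $w$, which is necessarily primitive. Given this, the second set says that
$\xi$ lies on $W$. Hence a primitive solution $\xi$ exists modulo $\pi^j$ if and
only if $y$ lies on $Z$ modulo $\pi^j$, and it is then unique up to a unit. Each
non-zero solution modulo $\pi^N$ is $\pi^{N-j}$ times a primitive solution
modulo $\pi^j$, for a unique $j\in\{1,\dotsc,N\}$ and a unique such solution.
Therefore
\[
\kappa_A(y)=1+\sum_{j=1}^{\ord_Z(y)}(q-1)q^{j-1}=q^{\ord_Z(y)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quadrics}
For each $M\in\NN$, there are $r\le1+2\log_2M$ and closed subschemes
$P_M\subset\PP^{r-1}$ and $C_M\subset\PP^{5r-1}$, both defined by quadrics, such
that $P_M$ consists of $M$ reduced rational points and $C_M$ is smooth of pure
dimension $1$ with $\chi(C_M)=-8M$.
\end{lemma}

\begin{proof}
The graph without vertices has one independent set. Adding an isolated vertex to
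a graph doubles the number of independent sets. Adding a vertex adjacent to all
others increases this number by one. Following the binary expansion of $M$, we
obtain a graph on $r-1\le2\log_2M$ vertices with exactly $M$ independent sets.
Define $P_M$ by $x_i(x_i-x_0)=0$ for each vertex $i$ and $x_ix_j=0$ for each
edge $\{i,j\}$. There are no solutions with $x_0=0$. In the chart $x_0=1$, we
get the closed subscheme of the reduced scheme $\{0,1\}^{r-1}$ whose points are
the indicator vectors of the independent sets.

Let $C\subset\PP^4$ be defined by $\sum_{i=1}^5i^tx_i^2=0$ for $t=0,1,2$. Any
three columns of the matrix $(i^t)$ are independent. Hence each point of $C$ has
at least four non-zero coordinates, and the Jacobian matrix has rank $3$ there.
So $C$ is a smooth complete intersection of three quadrics. It has genus $5$,
whence $\chi(C)=-8$. Let $C_M$ be the Segre image of $C\times P_M$ in the
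projective space of $5\times r$ matrices. It is defined by the $2\times2$
minors, the equations of $C$ applied to each column, and the equations of $P_M$
applied to each row.
\end{proof}

\subsection{Zeta functions of chains}

By a \textbf{chain}, we mean a sequence $Z_1\supset\dots\supset Z_l$ of
non-empty, smooth, equidimensional, closed subvarieties of $\PP^{n-1}$ with
$n-1>\dim(Z_1)>\dots>\dim(Z_l)$. Given $b,\mu\in\NN$ with $b>l\mu$, we attach to
a chain the data
\[
n_j=\dim(Z_j)+1,\qquad b_j=b-j\mu,\qquad
\Pi_j=\prod_{i=1}^j\frac{s-n_i/b_{i-1}}{s-n_i/b_i},
\]
where $\Pi_0=1$. We define its \textbf{contribution} to be
\[
\Psi(Z_\bullet)=\sum_{j=1}^l\frac{\chi(Z_j)}{n_j}\,(\Pi_j-\Pi_{j-1}).
\]

\begin{prop}\label{prop:chains}
Let $\mathcal C$ be a finite set of chains such that members of different chains
are disjoint. Let $A$ be a matrix with $b$ rows whose entries span the linear
forms. Suppose that $\kappa_A(y)=q^{\mu\sum_Z\ord_Z(y)}$ for almost all $K$ and
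all $y$, where $Z$ runs over all members of all chains. Then
\[
\zeta_{\GG_A,\topo}(s)=\frac s{s-n/b}
\Bigl(1+\sum_{Z_\bullet\in\mathcal C}\Psi(Z_\bullet)\Bigr).
\]
\end{prop}

\begin{proof}
At a point of the last member of a chain of length $l$, the non-zero matrix $A$
has corank $l\mu$. So $b>l\mu$, as required.

We first evaluate the right-hand side of \eqref{eq:class2} with $\kappa_A$
replaced by $q^{\mu(\ord_{Z_1}+\dots+\ord_{Z_j})}$, in the case that $Z_i$ is
the linear subspace on which the first $n-n_i$ coordinates vanish. Put $n_0=n$
and, for this calculation only, $n_{j+1}=0$. For a vector $z$ over $K/\fO$, let
$o(z)$ be the least $N\ge0$ with $\pi^Nz=0$. For $y\in(K/\fO)^n$, let $N_i$ be
the value of $o$ on its first $n-n_i$ coordinates. Then $N=N_{j+1}$ and
$\ord_{Z_i}=N-N_i$, so the summand is
$q^{-s(b_jN_{j+1}+\mu(N_1+\dots+N_j))}$. We sum over the blocks of coordinates,
from the last to the first, using
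\[
\sum_{z\in(K/\fO)^e}x^{\max(M,o(z))}=(q^ex)^M\,\frac{1-x}{1-q^ex}.
\]
For the block of size $e=n_i-n_{i+1}$, we have $x=q^{n_{i+1}-b_is}$. The result
is $L_j(q,q^{-s})$, where
\[
L_j=\prod_{i=0}^j\frac{1-X^{n_{i+1}}Y^{b_i}}{1-X^{n_i}Y^{b_i}}\in\MM,
\qquad \red{L_j}=\frac s{s-n/b}\,\Pi_j .
\]

We now turn to the general case. For almost all $K$, the members of the chains
are smooth over $\fO$, and different chains are disjoint modulo $\pi$. Writing
$o_i=\ord_{Z_i}(y)$, we thus have
\[
\kappa_A(y)^s=1+\sum_{Z_\bullet\in\mathcal C}\sum_j\theta_j(y),\qquad
\theta_j(y)=q^{s\mu(o_1+\dots+o_{j-1})}\,(q^{s\mu o_j}-1).
\]
The term $\theta_j(y)$ vanishes unless $y$ reduces to a point
$\bar y\in Z_j(\FF_q)$. Near $\bar y$, there are \'etale coordinates over $\fO$
in which $Z_1,\dotsc,Z_j$ are nested coordinate subspaces. By Hensel's lemma,
the sum $\Theta_j$ of $q^{-bNs}\theta_j(y)$ over all $N$ and all $y$ reducing to
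$\bar y$ depends only on $q,s,b,\mu$ and $n_0,\dotsc,n_j$. We may therefore
compute it from the linear case, where
$L_j-L_{j-1}=\frac{q^{n_j}-1}{q-1}\Theta_j$ at $(X,Y)=(q,q^{-s})$. Consequently,
\[
\zeta_{\sG_A(\fO)}(s)=L_0(q,q^{-s})+\sum_{Z_\bullet\in\mathcal C}\sum_j
\#Z_j(\FF_q)\,\frac{q-1}{q^{n_j}-1}\,(L_j-L_{j-1})(q,q^{-s}).
\]
This formula has the shape \eqref{eq:denef}, and the claim follows.
\end{proof}

\subsection{The construction}

The idea is to take $n=b^2$ with $b$ large, and to choose the chains so that the
second factor in Proposition~\ref{prop:chains} equals $f(s)(s-b)/s$.

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) in Theorem~\ref{thm:main}]
Let $B\subset\QQ_{>0}$ be the set of poles of $f$, and let $l$ be their maximal
order. Note that $B\neq\varnothing$, since $f$ is not constant. Choose
$\mu\in\NN$ with $\beta\mu\in\NN$ for all $\beta\in B$, and put
$w_\beta=\beta\mu/(s-\beta)$.

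Both $f-1$ and $f/s$ vanish at infinity. As $f(0)=0$, their poles lie in $B$ and
have order at most $l$. So both are $\QQ$-linear combinations of the $w_\beta^j$
with $\beta\in B$ and $1\le j\le l$. Let $D$ be a common multiple of $\mu$ and
of the denominators of the coefficients. Let $b$ be a large multiple of $D$.
Implied constants below are independent of $b$. We have
\[
g:=f\cdot\frac{s-b}s-1=(f-1)-b\,\frac fs=\sum_{\beta\in B}g_\beta,\qquad
g_\beta=\sum_{j=1}^l\gamma_{\beta j}w_\beta^j,
\]
where $D\gamma_{\beta j}\in\ZZ$ and $\gamma_{\beta j}=O(b)$. For each $\beta$,
we construct $l+1$ chains whose contributions add up to $g_\beta$.

\medskip\noindent\textit{Step 1: an integral expansion.}
Fix $\beta$ and write $w=w_\beta$. Put $n_j=\beta b_j$ for $1\le j\le l$. These
are integers, and $n_1>\dots>n_l\ge2$ for large $b$. For a chain with these
values of $n_j$,
\[
\Pi_j=\prod_{i=0}^{j-1}\Bigl(1+\frac w{b_i}\Bigr).
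\]
The differences $\Delta_j=\Pi_j-\Pi_{j-1}=w\,\Pi_{j-1}/b_{j-1}$ satisfy
\[
w=b\,\Delta_1,\qquad w\,\Delta_j=b_j\Delta_{j+1}-b_{j-1}\Delta_j .
\]
By induction, $w^j/b$ is an integral linear combination of
$\Delta_1,\dotsc,\Delta_j$ with coefficients of size $O(b^{j-1})$. Since $D$
divides $b$, it follows that
\[
g_\beta=\sum_{j=1}^lx_j\Delta_j\qquad\text{with }x_j\in\ZZ\text{ and }
x_j=O(b^{l+1}).
\]

\medskip\noindent\textit{Step 2: the chains.}
Let $H=\max(1,\abs{x_1},\dotsc,\abs{x_l})$ and $M_0=Hn_1\dotsm n_l$. For
$1\le j\le l$, define integers
\[
t_j=x_j+8M_0\Bigl(1-\frac1{n_j}\Bigr),\qquad M_j=t_j-t_{j+1},
\]
where $t_{l+1}=0$. For $j<l$, we have
\[
M_j=x_j-x_{j+1}+8M_0\,\frac{n_j-n_{j+1}}{n_jn_{j+1}}\ge-2H+8H>0,
\]
and $M_l\ge-H+4M_0>0$. Moreover, $M_0,\dotsc,M_l$ are all $O(b^{2l+1})$. With
the notation of Lemma~\ref{lem:quadrics}, consider the chains
\[
\bigl(C_{M_0}\times\PP^{n_i-2}\bigr)_{1\le i\le l}
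\qquad\text{and}\qquad
\bigl(P_{M_j}\times\PP^{n_i-1}\bigr)_{1\le i\le j}\quad(1\le j\le l).
\]
In each chain, the second factors form a flag of coordinate subspaces, and the
$i$th member has dimension $n_i-1$. The contribution of the first chain is
$-8M_0\sum_{i\le l}(1-1/n_i)\Delta_i$. The contribution of the chain built from
$P_{M_j}$ is $M_j\sum_{i\le j}\Delta_i$. As $M_i+\dots+M_l=t_i$, the total
coefficient of $\Delta_i$ is $x_i$. So the contributions add up to $g_\beta$.

\medskip\noindent\textit{Step 3: the matrix.}
Altogether, we have $(l+1)\abs B$ chains, a number independent of $b$. By
Lemma~\ref{lem:quadrics}, the Segre embedding of each chain uses $O(b\log b)$
coordinates. For large $b$, we may thus place the chains in pairwise disjoint
coordinate subspaces of $\PP^{n-1}$, where $n=b^2$. By Lemma~\ref{lem:detect},
each member of each chain is detected by a matrix with $O(\log b)$ rows. Form
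the block diagonal sum of $\mu$ copies of each of these matrices. For large $b$,
it has fewer than $b$ rows. Add blocks $(y_1,\dotsc,y_n)$ until there are
exactly $b$ rows, and call the result $A$. The entries of $A$ span the linear
forms, and Proposition~\ref{prop:chains} gives
\[
\zeta_{\GG_A,\topo}(s)=\frac s{s-b}\,(1+g)=f(s).\qedhere
\]
\end{proof}

\section{Rossmann's questions and further examples}\label{s:examples}

Theorem~\ref{thm:main} answers (Q4) positively. In particular,
$\zeta_{\GG,\topo}(s)=1$ if and only if $\GG$ is abelian. The case $m=2$ of
Corollary~\ref{cor:dual} answers (Q3) positively. Applying
Theorem~\ref{thm:main} to the functions $1-(1-s)^{-m}$ and $s(s+a-2)/(s-1)^2$
shows that (Q1) and (Q2) fail in the strongest possible way.

\begin{cor}
As $\GG$ ranges over the unipotent $\QQ$-groups of class $2$, the degree of
$\zeta_{\GG,\topo}(s)-1$ takes every negative integer value, and $\omega(\GG)$
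takes every rational value. \qed
\end{cor}

The groups constructed in \S\ref{s:realise} are large, but there are small
counterexamples too. If $A$ has $b$ rows, its entries span the linear forms, and
it detects a single smooth subvariety $Z\subsetneq\PP^{n-1}$ of pure dimension,
then Proposition~\ref{prop:chains} reads
\begin{equation}\label{eq:single}
\zeta_{\GG_A,\topo}(s)=\frac s{bs-n}
\Bigl(b+\frac{\chi(Z)}{(b-1)s-\dim(Z)-1}\Bigr).
\end{equation}

\begin{ex}[Plane sextics]
The singular locus of the determinant hypersurface has codimension $4$ in the
projective space of $6\times6$ matrices. By Bertini's theorem, there is thus a
$6\times6$ matrix $A$ of linear forms in three variables over $\QQ$ whose
determinant defines a smooth plane sextic $Z$. We have $\chi(Z)=-18$. For almost
all $K$, smoothness forces $A(y)$ to have corank at most $1$ modulo $\pi$. Its
elementary divisors are then $1,\dotsc,1,\det A(y)$, so $A$ detects $Z$. The
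group $\GG_A$ has dimension $15$, and
\[
\zeta_{\GG_A,\topo}(s)=\frac{10s(s-1)}{(2s-1)(5s-2)},\qquad
\omega(\GG_A)=-\frac1{10}.
\]
This agrees with Theorem~\ref{thm:omega}, which gives
$\frac{21}6-\frac{18}5$. Let $A'$ be the block diagonal sum of $A$ and
$(y_1,y_2,y_3)$. Then $\GG_{A'}$ has dimension $19$, and
\[
\zeta_{\GG_{A'},\topo}(s)=1-\frac3{(7s-3)(3s-1)}.
\]
So (Q2) fails in dimension $15$, and (Q1) fails in dimension $19$.
\end{ex}

\begin{ex}[Fixed points]
Let $Z\subset\PP^{r-1}$ consist of the $2^{r-1}$ reduced points defined by
$y_i^2=y_1^2$ for $2\le i\le r$. Lemma~\ref{lem:detect} with $e=1$ and $n=r$
gives a matrix $A$ with $r$ rows and $\binom r2+r-1$ columns which detects $Z$.
Hence $\dim(\GG_A)=\binom r2+3r-1$. By \eqref{eq:single}, the non-zero fixed
points of $\zeta_{\GG_A,\topo}$ are the solutions of
\[
(s-2)\bigl((r-1)s-1\bigr)=2^{r-1}/r .
\]
One of them is negative for $r\ge5$. As $r\to\infty$, they are asymptotic to
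$\pm2^{(r-1)/2}/r$. Thus both inequalities in (Q5) fail, and neither can be
replaced by a bound polynomial in the dimension.
\end{ex}

\section{Open questions}

Theorem~\ref{thm:main} places no restriction on the dimension of $\GG$, and it
does not address how invariants of a given group constrain its zeta function. We
leave two questions of this kind open.

\begin{question}
Can the lower bound in Proposition~\ref{prop:lower} be improved for $c\ge3$?
\end{question}

By multiplicativity \cite[Cor.~4.2]{Ros16} and Theorem~\ref{thm:main}, a product
of $m$ non-abelian groups has a zeta function with a zero of order at least $m$
at the origin. Multiple zeros also occur for indecomposable groups, see
\cite[Table~1]{Ros16}.

\begin{question}
Does the order of vanishing of $\zeta_{\GG,\topo}(s)$ at zero admit a
description in terms of $\fg$ comparable to Theorem~\ref{thm:omega}?
\end{question}

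\end{document}
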